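\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\uu}{\mathfrak{u}}

\title{Shifted families and a plethysm conjecture of Klivans and Reiner}
\author{Claude}
\date{Autonomous unpublished manuscript}

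\begin{document}

\begin{abstract}
Littlewood's identity expands the plethysm $e_m[e_2]$ in terms of degree sequences of shifted graphs.
Klivans and Reiner introduced symmetric functions $\Upsilon_{k,m}$ that measure the failure of the same
rule for $k$-uniform hypergraphs, and conjectured that $(-1)^m\Upsilon_{k,m}$ is Schur positive.
We disprove this conjecture by exhibiting a Schur coefficient equal to $-1$ for every $k\geqslant 3$ and
every $m\geqslant 66$. We also prove the conjecture for all $k$ when $m\leqslant 11$, a range that contains
every case checked previously. The statement holds in all degrees once shifted families are replaced by
coset representatives in a Kac--Moody Weyl group.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The classical \defn{Littlewood identity}~\cite[Exer.~I.5.9(a)]{Macdonald} can be written as
\begin{equation}\label{eq.littlewood}
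	\prod_{i<j}(1-x_ix_j)=\sum_G(-1)^{|G|}s_{d(G)}(x_1,x_2,\ldots).
\end{equation}
Here $G$ ranges over the shifted graphs, $|G|$ is the number of edges, and $s_{d(G)}$ is the Schur function
indexed by the degree sequence of $G$. These degree sequences are known as \defn{threshold partitions}.
Burge~\cite{Burge} proved~\eqref{eq.littlewood} bijectively, and J\'ozefiak and Weyman~\cite{JW} interpreted
it in representation theory. Degree by degree, the identity gives the Schur expansion of the plethysm
$e_m[e_2]$ of elementary symmetric functions. Finding a positive rule for $e_m[e_k]$ with $k\geqslant3$ is
an open case of~\cite[Problem~9]{Stanley}.

Klivans and Reiner~\cite{KR} studied how much of~\eqref{eq.littlewood} survives for hypergraphs.
A \defn{$k$-family} is a finite set $K$ of $k$-element sets of positive integers. Its
\defn{degree sequence} is $d(K)=(d_1,d_2,\ldots)$, where $d_i$ counts the members of $K$ containing $i$.
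The family is \defn{shifted} if replacing an element of a member $A$ by a smaller integer outside $A$ always
produces another member. In this case $d(K)$ is a partition. Set
\[
	\Phi_{k,m}=\sum_{K} s_{d(K)},
\]
where $K$ ranges over the shifted $k$-families with $m$ members. Klivans and Reiner showed that
$e_m[e_k]-\Phi_{k,m}$ is Schur positive; for related results on the extreme constituents of plethysms,
see Paget and Wildon~\cite{PW}. To describe the remaining constituents, they defined recursively
\begin{equation}\label{eq.recursion}
	\Upsilon_{k,m}=e_m[e_k]-\Phi_{k,m}-\sum_{i=1}^{m-2}\Upsilon_{k,m-i}\,\Phi_{k,i}\qquad(m\geqslant1).
\end{equation}

\begin{conjecture}[{\cite[Conjecture 5.13]{KR}}]\label{conj.KR}
The symmetric function $(-1)^m\Upsilon_{k,m}$ is Schur positive.
\end{conjecture}

\begin{example}
We always have $\Upsilon_{k,1}=0$, and $\Upsilon_{k,m}=0$ for $k\leqslant 2$. The only shifted $3$-family
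with two members is $\{123,124\}$. Since $e_2[e_3]=s_{(2,2,1,1)}+s_{(1^6)}$, we find
$\Upsilon_{3,2}=s_{(1^6)}$.
\end{example}

The evidence given in~\cite{KR} covers $m\leqslant3$, together with computer checks for $m=4$ and
$k\leqslant7$, for $m=5$ and $k\leqslant6$, for $m\in\{6,7\}$ and $k\leqslant4$, and for $m=8$ and
$k\leqslant3$. We know of no later progress.

In this paper, we show that Conjecture~\ref{conj.KR} is false for every $k\geqslant3$ and every
$m\geqslant66$ (Theorem~\ref{thm.false}). The first member of our family of counterexamples is
\[
	\big\langle \Upsilon_{3,66},\; s_{(65,23,19,19,15,15,12,12,9,9)}\big\rangle=-1 .
\]
No computer calculation is needed. We reduce this coefficient to a signed sum over threshold partitions,
and then to the leading term of a $4\times4$ determinant.

\medskip

Root systems explain why the conjecture holds in small degrees. Identity~\eqref{eq.littlewood} is a form of
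the Weyl denominator identity of type $D$, and so is the Euler characteristic of a case of Kostant's
theorem on Lie algebra homology~\cite{Kostant}. Garland and Lepowsky~\cite{GL} extended that theorem to
Kac--Moody algebras. The algebras relevant to $k$-families have T-shaped Dynkin diagrams; such algebras
were used by Weyman~\cite{Weyman} in the study of free resolutions. Their denominator identity yields a
version of Conjecture~\ref{conj.KR} that is valid in all degrees (Proposition~\ref{prop.corrected}). We prove
that the two versions coincide for $m\leqslant10$, and deduce the conjecture for all $k$ and
$m\leqslant11$ (Theorem~\ref{thm.true}). We do not decide the cases $12\leqslant m\leqslant65$.

Section~\ref{section.shifted} collects the facts about shifted families that we need. The counterexamples
are constructed in Section~\ref{section.negative}. Section~\ref{section.positive} contains the positive
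results and can be read independently of Section~\ref{section.negative}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shifted families}\label{section.shifted}

After fixing notation in Section~\ref{section.prelim}, we express threshold Schur functions as
determinants in Section~\ref{section.graphs}. In Section~\ref{section.coning}, we compare consecutive
values of $k$.

\subsection{Preliminaries}\label{section.prelim}

We write $[n]=\{1,\ldots,n\}$ and $x^A=\prod_{a\in A}x_a$. Partitions are added componentwise, and
$\langle f,s_\lambda\rangle$ is the coefficient of $s_\lambda$ in $f$. Consider the series
\[
	\Psi_k=\prod_{|A|=k}(1-x^A)=\sum_{m\geqslant0}(-1)^me_m[e_k],\qquad
	\Phi_k=\sum_{K\text{ shifted}}(-1)^{|K|}s_{d(K)},\qquad
	\Upsilon_k=1+\sum_{m\geqslant1}(-1)^m\Upsilon_{k,m}.
\]
The recursion~\eqref{eq.recursion} is equivalent to
\begin{equation}\label{eq.quotient}
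	\Psi_k=\Phi_k\Upsilon_k,
\end{equation}
so Conjecture~\ref{conj.KR} asserts that $\Psi_k/\Phi_k$ is Schur positive. We denote the series
in~\eqref{eq.littlewood} by $L=\Psi_2=\Phi_2$.

The \defn{branching rule}~\cite[Section~I.5]{Macdonald} states that
\begin{equation}\label{eq.branching}
	s_\lambda(z,x_1,x_2,\ldots)=\sum_{\lambda_1\geqslant\mu_1\geqslant\lambda_2\geqslant\mu_2\geqslant\cdots}
	z^{|\lambda|-|\mu|}s_\mu(x_1,x_2,\ldots).
\end{equation}
Thus $s_\lambda$ has degree $\lambda_1$ in $z$, with leading coefficient $s_{(\lambda_2,\lambda_3,\ldots)}$.
For a fixed $\lambda_1$ these leading coefficients are linearly independent, which gives the following.

\begin{lemma}\label{lemma.top}
If a homogeneous symmetric function $f(z,x_1,x_2,\ldots)$ has degree at most $a$ in $z$, then its
coefficient of $z^a$ is $\sum_{\lambda_1\leqslant a}\langle f,s_{(a,\lambda)}\rangle\,s_\lambda(x_1,x_2,\ldots)$.
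\end{lemma}

\subsection{Shifted graphs}\label{section.graphs}

A \defn{shifted graph} is a shifted $2$-family. It is a \defn{star} if every edge contains $1$; this
includes the empty graph. A shifted graph that is not a star contains the triangle $\{12,13,23\}$.

\begin{definition}
For Laurent polynomials $f_1,\ldots,f_n$ in a variable $t$, let
\[
	\Alt(f_1,\ldots,f_n)=\frac{\det\big(f_j(x_i)\big)_{i,j=1}^n}{\det\big(x_i^{1-j}\big)_{i,j=1}^n}.
\]
\end{definition}

This expression is multilinear and alternating in the $f_j$, and
$s_\lambda(x_1,\ldots,x_n)=\Alt(t^{\lambda_1},t^{\lambda_2-1},\ldots,t^{\lambda_n-n+1})$.
We call $\lambda_i-i+1$ for $i\in[n]$ the \defn{exponents} of $\lambda$. The next lemma is the usual
description of threshold partitions.

\begin{lemma}\label{lemma.graphs}
There is a bijection $G\mapsto S$ from shifted graphs on $[n]$ to subsets of $[n-1]$ such that
$|G|=\sum_{j\in S}j$ and the exponents of $d(G)$ are $0,\varepsilon_1,2\varepsilon_2,\ldots,(n-1)\varepsilon_{n-1}$
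in some order. Here $\varepsilon_j=1$ if $j\in S$ and $\varepsilon_j=-1$ otherwise. Moreover,
\begin{equation}\label{eq.alt}
	(-1)^{|G|}s_{d(G)}(x_1,\ldots,x_n)=\Alt\big(1,t^{\varepsilon_1},t^{2\varepsilon_2},\ldots,t^{(n-1)\varepsilon_{n-1}}\big).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. If $\{1,n\}\notin G$, then $n$ is isolated and
contributes the exponent $-(n-1)$. If $\{1,n\}\in G$, then $1$ is adjacent to all other vertices and
contributes the exponent $n-1$. In either case, deleting this vertex and relabelling leaves an arbitrary
shifted graph on $[n-1]$, and the other exponents do not change. This gives the bijection. For
$0\leqslant i<j$, the $i$-th exponent in~\eqref{eq.alt} is smaller than the $j$-th exactly when $j\in S$.
Sorting the exponents into decreasing order therefore contributes the sign $(-1)^{|G|}$.
\end{proof}

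\subsection{Coning}\label{section.coning}

The \defn{cone} over a family is obtained by increasing all labels by one and adjoining the vertex $1$ to
every member. The shifted $k$-families in which every member contains $1$ are exactly the cones over
shifted $(k-1)$-families. When we use the variables $z,x_1,x_2,\ldots$, we attach $z$ to the vertex $1$.

\begin{lemma}\label{lemma.cone}
For $k\geqslant2$ and $\lambda_1\leqslant m$, we have
$\langle\Upsilon_{k,m},s_{(m,\lambda)}\rangle=\langle\Upsilon_{k-1,m},s_\lambda\rangle$.
\end{lemma}

\begin{proof}
Both $e_m[e_k]$ and $\Phi_{k,m}$ have degree at most $m$ in $z$. Their coefficients of $z^m$ come from
cones and equal $e_m[e_{k-1}]$ and $\Phi_{k-1,m}$, respectively. By~\eqref{eq.recursion} and induction on
$m$, the function $\Upsilon_{k,m}$ has degree at most $m$ in $z$, and its coefficient of $z^m$ is
$\Upsilon_{k-1,m}$. Now apply Lemma~\ref{lemma.top}.
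\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Negative Schur coefficients}\label{section.negative}

In Section~\ref{section.almost}, we express certain coefficients of $\Upsilon_{3,m}$ through shifted graphs.
The resulting sum is evaluated at reciprocal variables in Section~\ref{section.reciprocal}, and a negative
coefficient is extracted in Section~\ref{section.counterexample}.

\subsection{Families that are almost cones}\label{section.almost}

Define the series
\begin{equation}\label{eq.F}
	F=\sum_{G\text{ a star}}(-1)^{|G|}s_{d(G)+(1)}+\sum_{G\text{ not a star}}(-1)^{|G|}s_{d(G)+(1,1,1)},
\end{equation}
where both sums range over shifted graphs.

\begin{proposition}\label{prop.reduction}
Let $m\geqslant2$ and let $\lambda$ be a partition of $2m+1$ with $\lambda_1\leqslant m-1$. Then
\[
	\big\langle(-1)^m\Upsilon_{3,m},\,s_{(m-1,\lambda)}\big\rangle=\langle F/L,\,s_\lambda\rangle .
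\]
\end{proposition}

\begin{proof}
If $f$ is homogeneous of degree $3m$ and has degree at most $m$ in $z$, write
$f=z^mf^{(0)}+z^{m-1}f^{(1)}+\cdots$, where the $f^{(i)}$ are functions of $x_1,x_2,\ldots$. Extend this
notation additively to series. Then $(fg)^{(0)}=f^{(0)}g^{(0)}$ and
$(fg)^{(1)}=f^{(0)}g^{(1)}+f^{(1)}g^{(0)}$. The product formula for $\Psi_3$ gives
$\Psi_3^{(0)}=L$ and $\Psi_3^{(1)}=-e_3L$.

A shifted $3$-family $K$ contributes to $\Phi_3^{(0)}$ or $\Phi_3^{(1)}$ only if at most one of its members
avoids the vertex $1$. This leaves two cases.

\smallskip\noindent
\textbf{Case 1:} $K$ is the cone over a shifted graph $G$. Then $d(K)=(m,d(G))$ with $m=|G|$.
By~\eqref{eq.branching}, we have $s_{d(K)}^{(0)}=s_{d(G)}$, and $s_{d(K)}^{(1)}$ is the sum of $s_\mu$ over the
partitions $\mu$ with $\mu_1\leqslant m$ that are obtained by adding one box to $d(G)$. The first part of
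$d(G)$ equals $m$ exactly when $G$ is a star. By the Pieri rule, $s_{d(K)}^{(1)}$ is therefore
$e_1s_{d(G)}-s_{d(G)+(1)}$ if $G$ is a star, and $e_1s_{d(G)}$ otherwise.

\smallskip\noindent
\textbf{Case 2:} Exactly one member of $K$ avoids $1$. Since $K$ is shifted, this member is $234$. The other
members form the cone over a shifted graph $G$, and the only further condition is that this cone contains
$123$, $124$ and $134$. Equivalently, $G$ is not a star. Here $|K|=|G|+1$ and
$d(K)=(|G|,d(G)+(1,1,1))$, so $s_{d(K)}^{(0)}=0$ and $s_{d(K)}^{(1)}=s_{d(G)+(1,1,1)}$.

\smallskip
Summing with signs and using~\eqref{eq.littlewood}, we obtain $\Phi_3^{(0)}=L$ and $\Phi_3^{(1)}=e_1L-F$.
It follows from~\eqref{eq.quotient} that
\[
	\Upsilon_3^{(0)}=1\qquad\text{and}\qquad \Upsilon_3^{(1)}=F/L-e_1-e_3 .
\]
Thus for $m\geqslant2$ the function $(-1)^m\Upsilon_{3,m}$ has degree at most $m-1$ in $z$, and its
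coefficient of $z^{m-1}$ is the part of $F/L$ of degree $2m+1$. Lemma~\ref{lemma.top} completes the proof.
\end{proof}

We will work with $F$ in nine variables. Define
\[
	H(x_1,\ldots,x_8)=1+\sum_{G\neq\emptyset}(-1)^{|G|}s_{d(G)+(1,1)}(x_1,\ldots,x_8),
\]
where $G$ ranges over the nonempty shifted graphs on $[8]$.

\begin{lemma}\label{lemma.nine}
The polynomial $F(x_1,\ldots,x_9)$ has degree at most $9$ in each variable. Its coefficient of $x_9^9$ is
$x_1\cdots x_8\,H(x_1,\ldots,x_8)$.
\end{lemma}

\begin{proof}
Only graphs $G$ on $[9]$ contribute to~\eqref{eq.F}. The corresponding partition has first part at most
$9$, with equality exactly when the vertex $1$ is adjacent to all eight other vertices. In that case,
deleting this vertex leaves an arbitrary shifted graph $G'$ on eight vertices, and $|G|=|G'|+8$. The
remaining parts of the partition are $(1^8)$ if $G'$ is empty, and $(1^8)+d(G')+(1,1)$ otherwise. The claim
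follows from~\eqref{eq.branching}.
\end{proof}

\subsection{Evaluation at reciprocal variables}\label{section.reciprocal}

Let $y_1,\ldots,y_4$ be indeterminates, and write $H(y^{\pm})$ for $H(y_1,y_1^{-1},\ldots,y_4,y_4^{-1})$.
The \defn{degree} of a Laurent monomial in the $y_i$ is the sum of its exponents. The \defn{top part} of a
Laurent polynomial consists of its terms of largest degree.

\begin{proposition}\label{prop.top}
The Laurent polynomial $H(y^\pm)$ has degree $14$, and its top part is
\[
	-(y_1y_2y_3y_4)^3\,e_2(y_1,y_2,y_3,y_4).
\]
\end{proposition}

\begin{proof}
Let $u$ be another indeterminate. Put $\sigma_0=1$ and $\sigma_j=t^j+t^{-j}$ for $j\geqslant1$, and put
$c_j=t^{-j}+ut^{j+1}$ for all $j\in\mathbb{Z}$. For $0\leqslant M\leqslant6$, define
\[
	D_M=\Alt(\sigma_0,\ldots,\sigma_{M-1},\,t^{M+1},\,c_{M+1},\ldots,c_7).
\]
Let $G$ be a nonempty shifted graph on $[8]$, and let $a>M\geqslant0$ be the two largest exponents of
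$d(G)$. Adding $(1,1)$ to $d(G)$ replaces $t^a$ and $t^M$ in~\eqref{eq.alt} by $t^{a+1}$ and $t^{M+1}$, and
preserves the relative order of the exponents. For fixed $M$, the signs $\varepsilon_j$ with $j<M$ are
arbitrary, and $a$ is the only index $j>M$ with $\varepsilon_j=1$. Hence
\[
	H=1+\sum_{M=0}^6[u]D_M,
\]
where $[u]$ denotes the coefficient of $u^1$.

From now on, the eight variables are specialized to $y_1^{\pm1},\ldots,y_4^{\pm1}$. These are the roots of
\[
	P(t)=\prod_{i=1}^4\big(t+t^{-1}-y_i-y_i^{-1}\big)=\sum_{r\in\mathbb{Z}}P_r\,t^r,
\]
so the arguments of $\Alt$ only matter modulo $P$. We have $P_{-r}=P_r$, $P_4=1$, and $P_r=0$ for $r>4$.
For $0\leqslant r\leqslant4$, the coefficient $P_r$ has degree $4-r$ and top part
$(-1)^re_{4-r}(y_1,\ldots,y_4)$. We consider three ranges of $M$.

\smallskip\noindent
\textbf{Case 1:} $M\geqslant4$. Since $P$ is monic of degree $4$ in $t+t^{-1}$, every $\sigma_j$ is congruent
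modulo $P$ to a linear combination of $\sigma_0,\ldots,\sigma_3$. This shows that $D_5=D_6=0$. It also
allows us to replace $c_j$ by $c_j-\sigma_j=-t^j+ut^{j+1}$ in $D_4$, which gives
\[
	D_4=u^3\,\Alt(\sigma_0,\ldots,\sigma_3,t^5,t^6,t^7,t^8).
\]
Thus $[u]D_M=0$ for $M\geqslant4$.

\smallskip
For $M\leqslant3$, we first reduce $c_4,\ldots,c_7$ modulo $P$. The symmetry $P_{-r}=P_r$ implies
$Pc_i=\sum_jP_{j-i}c_j$. For $0\leqslant i\leqslant3$, it follows that
\[
	c_{i+4}+\sum_{j=4}^{i+3}P_{j-i}c_j\equiv-b_i\pmod P,\qquad\text{where}\qquad
	b_i=\sum_{j\leqslant3}P_{j-i}c_j=\sum_{a=-3}^4\big(P_{a+i}+uP_{a-1-i}\big)t^a .
\]
This substitution is unitriangular and the four signs cancel. Therefore
\begin{equation}\label{eq.reduced}
	D_M=\Alt(\sigma_0,\ldots,\sigma_{M-1},\,t^{M+1},\,c_{M+1},\ldots,c_3,\,b_0,b_1,b_2,b_3).
\end{equation}
All eight arguments lie in the span of $t^4,t^3,\ldots,t^{-3}$. The product of the variables is $1$, so
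$\Alt(t^4,t^3,\ldots,t^{-3})=1$. Hence $D_M$ is the determinant of the $8\times8$ matrix whose columns list
the coefficients of the arguments in~\eqref{eq.reduced}. Call its rows $R_4,R_3,\ldots,R_{-3}$, from top to
bottom. The first four columns do not involve $y$, and all entries have degree at most $4$.

\smallskip\noindent
\textbf{Case 2:} $M\leqslant2$. The row $R_4-uR_{-3}$ vanishes in the first four columns. In the column
$b_i$, its entry is $(1-u^2)P_{4+i}$, which is $1-u^2$ for $i=0$ and zero otherwise. Expanding along this
row leaves only three columns that involve $y$. Thus $[u]D_M$ has degree at most $12$.

\smallskip\noindent
\textbf{Case 3:} $M=3$. Replace $R_j$ by $R_j-R_{-j}$ for $j=1,2$. The columns
$\sigma_0,\sigma_1,\sigma_2,t^4$ become the unit vectors in positions $5,6,7,1$. The permutation
$(5,6,7,1,2,3,4,8)$ is even, so $D_3$ is the determinant of the rows
\[
	R_3,\quad R_2-R_{-2},\quad R_1-R_{-1},\quad R_{-3},
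\]
restricted to the last four columns. Replace the last row by $R_3-R_{-3}$ and exchange the middle two rows.
Each of these operations changes the sign. Let $T_i$ be the column vector with entries
$T_{ji}=P_{j-i}-P_{j+i}$ for $j=1,2,3$, so that $T_0=0$. The entry of $R_j-R_{-j}$ in the column $b_i$ is
$-T_{ji}+uT_{j,i+1}$, and we arrive at
\[
	D_3=\det\begin{pmatrix}
		P_3+uP_2 & 1+uP_1 & uP_0 & uP_1\\
		uT_1 & -T_1+uT_2 & -T_2+uT_3 & -T_3+uT_4
	\end{pmatrix}.
\]
Expand along the first row. Its last two entries only contribute multiples of $u^2$, and the first two give
\begin{equation}\label{eq.D3}
	[u]D_3=P_3\det(T_1,T_2,T_4)-(P_2+1)\det(T_1,T_2,T_3).
\end{equation}
The entries $T_{jj}$ have top part $y_1y_2y_3y_4$, and all other entries $T_{ji}$ have degree at most $3$.
Hence the first term of~\eqref{eq.D3} has degree at most $12$, while the second has top part
$-(y_1y_2y_3y_4)^3e_2(y_1,\ldots,y_4)$.

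\smallskip
Combining the three cases proves the proposition.
\end{proof}

\begin{example}
The signs in~\eqref{eq.D3} can be checked at $y_1=\cdots=y_4=1$, where
$(P_0,\ldots,P_4)=(70,-56,28,-8,1)$. The right side equals $(-8)(-10296)-29\cdot4719=-54483$. The left side
is the signed sum of the sixteen Schur polynomials in $H$ with $M=3$. By the Weyl dimension formula, the
terms with $a=4,5,6,7$ contribute $165165$, $0$, $0$ and $-219648$, which again add up to $-54483$.
\end{example}

\subsection{The counterexamples}\label{section.counterexample}

We use the following form of Schur's Pfaffian identity, see~\cite[Proposition~2.3]{Stembridge.1990}.
For even $n$,
\begin{equation}\label{eq.pfaffian}
	\prod_{1\leqslant a<b\leqslant n}\frac{x_a-x_b}{1-x_ax_b}
	=\sum_\pi\sgn(\pi)\prod_{\{a<b\}\in\pi}\frac{x_a-x_b}{1-x_ax_b}.
\end{equation}
The sum is over the perfect matchings $\pi$ of $[n]$, and $\sgn(\pi)$ is $-1$ raised to the number of
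crossings of $\pi$.

\begin{theorem}\label{thm.false}
Let $k\geqslant3$ and $m\geqslant66$. The coefficient of $s_\nu$ in $(-1)^m\Upsilon_{k,m}$ is $-1$ for
\[
	\nu=\big(m^{k-3},\,m-1,\,m-43,\,m-47,\,19,\,15,\,15,\,12,\,12,\,9,\,9\big),
\]
where $m^{k-3}$ stands for $k-3$ parts equal to $m$. In particular, Conjecture~\ref{conj.KR} is false for
every $k\geqslant3$.
\end{theorem}

\begin{proof}
Let $\lambda=(m-43,m-47,19,15,15,12,12,9,9)$, which is a partition of $2m+1$ because $m\geqslant66$. By
Lemma~\ref{lemma.cone} and Proposition~\ref{prop.reduction}, it suffices to prove that
$\langle F/L,s_\lambda\rangle=-1$. In ten variables, this number is the coefficient of $x^\gamma$ in
$\prod_{a<b}(x_a-x_b)\cdot F/L$, where
\[
	\gamma=\lambda+(9,8,\ldots,0)=(m-34,\,m-39,\,26,\,21,\,20,\,16,\,15,\,11,\,10,\,0).
\]
Since $\gamma_{10}=0$, we may set $x_{10}=0$. By~\eqref{eq.pfaffian}, we need the coefficient of $x^\gamma$ in
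\[
	\sum_\pi\sgn(\pi)\,F(x_1,\ldots,x_9)\prod_{\{a<b\}\in\pi}\frac{x_a-x_b}{1-x_ax_b}\bigg|_{x_{10}=0}.
\]

If $\pi$ matches $10$ with $a$, then the factor for this pair is $x_a$. By Lemma~\ref{lemma.nine}, the
summand then has degree at most $10$ in $x_a$. Since $\gamma_a\geqslant11$ for $a\leqslant8$, only matchings
containing $\{9,10\}$ contribute, and they pick out the coefficient of $x_9^9$ in $F$. Therefore
$\langle F/L,s_\lambda\rangle=\sum_\pi\sgn(\pi)C_\pi$, where now
$\pi=\{\{a_i<b_i\}:1\leqslant i\leqslant4\}$ ranges over the perfect matchings of $[8]$, and $C_\pi$ is the
coefficient of $x_1^{\gamma_1}\cdots x_8^{\gamma_8}$ in
\[
	\frac{Q_\pi}{\prod_{i=1}^4(1-x_{a_i}x_{b_i})},\qquad
	Q_\pi=x_1\cdots x_8\,H(x_1,\ldots,x_8)\prod_{i=1}^4(x_{a_i}-x_{b_i}).
\]
Thus $C_\pi$ is the sum of the coefficients of those monomials $x^\eta$ in $Q_\pi$ that satisfy
$\gamma_{a_i}-\eta_{a_i}=\gamma_{b_i}-\eta_{b_i}\geqslant0$ for all $i$. The inequalities hold automatically,
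because $Q_\pi$ has degree at most $10$ in each variable by Lemma~\ref{lemma.nine}. Substituting
$x_{a_i}=y_i$ and $x_{b_i}=y_i^{-1}$ and using the symmetry of $H$, we conclude that $C_\pi$ is the
coefficient of $\prod_iy_i^{\gamma_{a_i}-\gamma_{b_i}}$ in
\begin{equation}\label{eq.final}
	H(y^\pm)\prod_{i=1}^4\big(y_i-y_i^{-1}\big).
\end{equation}

By Proposition~\ref{prop.top}, the Laurent polynomial~\eqref{eq.final} has degree $18$ and top part
$-(y_1y_2y_3y_4)^4e_2(y_1,\ldots,y_4)$. On the other hand, if $p_j$ is the number of pairs of $\pi$ with
$a_i\leqslant j<b_i$, then
\[
	\sum_{i=1}^4(\gamma_{a_i}-\gamma_{b_i})=\sum_{j=1}^7p_j(\gamma_j-\gamma_{j+1})\geqslant5+5+4+4=18,
\]
since $p_j\geqslant1$ for odd $j$. As $\gamma$ is strictly decreasing, equality forces $p_2=p_4=p_6=0$, that
is, $\pi=\{12,34,56,78\}$. All other matchings have $C_\pi=0$. The remaining one has sign $+1$, and $C_\pi$
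is the coefficient of $y_1^5y_2^5y_3^4y_4^4$ in the top part, which is $-1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positivity and root systems}\label{section.positive}

Section~\ref{section.denominator} recalls the denominator identity and derives a corrected form of
Conjecture~\ref{conj.KR}. In Section~\ref{section.inversions}, we compare it with the original form.
Throughout, we fix $n>k\geqslant3$ and work in the variables $x_1,\ldots,x_n$.

\subsection{Review of the denominator identity}\label{section.denominator}

Our reference is~\cite{Kac}. Take a path with nodes $1,\ldots,n-1$ and attach a node $0$ to the node $k$.
Let $\mathfrak{g}$ be the Kac--Moody algebra with this Dynkin diagram, and let $W$ be its Weyl group. We
realize the simple roots in $\mathbb{Z}^n$, with standard basis $\epsilon_1,\ldots,\epsilon_n$, as
\[
	\alpha_0=\epsilon_1+\cdots+\epsilon_k,\qquad \alpha_i=\epsilon_{i+1}-\epsilon_i\quad(1\leqslant i<n).
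\]
The \defn{level} of a vector in the root lattice is its coefficient of $\alpha_0$, which is the sum of its
coordinates divided by $k$. The invariant form is the dot product minus $k-2$ times the product of the
levels. The roots of level $0$ are those of $\mathfrak{sl}_n$. The roots of level $1$ are the real roots
$\alpha_A=\sum_{a\in A}\epsilon_a$ for the $k$-subsets $A\subseteq[n]$, and
\begin{equation}\label{eq.form}
	(\alpha_A,\alpha_B)=|A\cap B|-(k-2).
\end{equation}
Let $\uu=\bigoplus_{h\geqslant1}\uu_h$, where $\uu_h$ is the sum of the root spaces of level $h$. This Lie
algebra is generated by $\uu_1\cong\bigwedge^k\mathbb{C}^n$. Hence $[\uu,\uu]=\bigoplus_{h\geqslant2}\uu_h$,
and each $\uu_h$ is a quotient of $\uu_1^{\otimes h}$. In particular, $\uu_h$ is a polynomial $GL_n$-module
with character $\sum_\alpha\mult(\alpha)x^\alpha$, summed over the roots of level $h$.

The \defn{inversion set} of $w\in W$ is $N(w)=\{\alpha>0:w^{-1}\alpha<0\}$. It determines $w$, has
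$\ell(w)$ elements, and satisfies:
\begin{enumerate}
\item[(N1)] If $w\alpha_i>0$, then $N(ws_i)=N(w)\cup\{w\alpha_i\}$.
\item[(N2)] A root that is a positive linear combination of elements of $N(w)$ lies in $N(w)$.
\item[(N3)] If an element of $N(w)$ is a sum of two positive roots, then one of them lies in $N(w)$.
\end{enumerate}
Let $\rho$ be a Weyl vector, so that $(\alpha,\rho)$ is the height of a root $\alpha$. Put
$\lambda(w)=\rho-w\rho=\sum_{\alpha\in N(w)}\alpha$. The Weyl--Kac \defn{denominator
identity}~\cite[Section~10.4]{Kac} states that
\begin{equation}\label{eq.denominator}
	\prod_{\alpha>0}(1-x^\alpha)^{\mult(\alpha)}=\sum_{w\in W}(-1)^{\ell(w)}x^{\lambda(w)}.
\end{equation}

\begin{definition}
Let $W^0$ be the set of $w\in W$ with no inversion of level $0$. These are the minimal representatives of
the cosets $S_nw$, and $\lambda(w)$ is a partition for $w\in W^0$. Set
\[
	\widetilde\Phi_k=\sum_{w\in W^0}(-1)^{\ell(w)}s_{\lambda(w)}(x_1,\ldots,x_n).
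\]
\end{definition}

\begin{proposition}\label{prop.corrected}
The quotient $\Psi_k/\widetilde\Phi_k$ is the character of $\Sym([\uu,\uu])$. In particular, it is Schur
positive in every degree.
\end{proposition}

\begin{proof}
Let $\delta=(n-1,\ldots,1,0)$. For $v\in S_n$ and $w\in W^0$, we have
$\lambda(vw)=v(\lambda(w)+\delta)-\delta$. The coset $S_nw$ therefore contributes
$(-1)^{\ell(w)}s_{\lambda(w)}\prod_{i<j}(1-x_j/x_i)$ to the right side of~\eqref{eq.denominator}. The last
product cancels the factors of level $0$ on the left side, and the factors of level $1$ give $\Psi_k$. Hence
$\Psi_k/\widetilde\Phi_k$ is the product of $(1-x^\alpha)^{-\mult(\alpha)}$ over the roots of level at
least $2$.
\end{proof}

\subsection{Inversion sets and shifted families}\label{section.inversions}

A $k$-family is \defn{$(k-2)$-intersecting} if any two members have at least $k-2$ elements in common.
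Elements of $W$ whose inversions all have level $1$ are minuscule in the sense of Peterson,
see~\cite{Stembridge.2001}. They have the following description.

\begin{lemma}\label{lemma.minuscule}
Let $K$ be a $k$-family on $[n]$. The set $\{\alpha_A:A\in K\}$ is the inversion set of some $w\in W$ if and
only if $K$ is shifted and $(k-2)$-intersecting. In this case $w\in W^0$, $\ell(w)=|K|$ and
$\lambda(w)=d(K)$.
\end{lemma}

\begin{proof}
Suppose that $N(w)=\{\alpha_A:A\in K\}$. If $B$ arises from $A\in K$ by lowering one element, then
$\alpha_A-\alpha_B$ is a positive root of level $0$. By (N3), we get $B\in K$, so $K$ is shifted. If
$A,B\in K$ and $(\alpha_A,\alpha_B)=-c<0$, then reflecting $\alpha_B$ in $\alpha_A$ gives the root
$\alpha_B+c\alpha_A$. It has level at least $2$ and lies in $N(w)$ by (N2), which is impossible.
By~\eqref{eq.form}, the family $K$ is $(k-2)$-intersecting.

For the converse, we use induction on $|K|$, starting with the empty family. Choose
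$A=\{a_1<\cdots<a_k\}\in K$ with the largest sum of elements. Then $K\setminus\{A\}$ is shifted and
corresponds to some $w\in W$. By~\eqref{eq.form},
\[
	(w^{-1}\alpha_A,\rho)=(\alpha_A,\rho-\lambda(w))=1+\sum_{i=1}^k(a_i-i)-\#\{B\in K:|A\cap B|=k-1\}.
\]
The sets $B$ counted here are exactly those obtained by replacing some $a_i$ with a smaller integer outside
$A$, and there are $\sum_i(a_i-i)$ of them. Thus the root $w^{-1}\alpha_A$ has height $1$ and is a simple
root $\alpha_j$. By (N1), the element $ws_j$ corresponds to $K$.
\end{proof}

\begin{lemma}\label{lemma.eleven}
A shifted $k$-family that is not $(k-2)$-intersecting has at least $11$ members.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be members with $|A\cap B|\leqslant k-3$. We may assume that the smallest element of their
symmetric difference lies in $A$. Substituting it for an element of $B\setminus A$ gives a member whose
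intersection with $A$ is larger by one. We may therefore assume $|A\cap B|=k-3$, so that the symmetric
difference $U$ has six elements.

Identify $U$ with $[6]$ in increasing order. The triples $T\subseteq U$ for which $(A\cap B)\cup T$ is a
member form a shifted $3$-family containing two complementary triples. There are ten complementary pairs.
In five of them, one triple is $246$, $256$, $346$, $356$ or $456$, and the family then contains the
$14$ triples that are componentwise at most $246$. The other five pairs are
\[
	\{126,345\},\quad\{136,245\},\quad\{145,236\},\quad\{146,235\},\quad\{156,234\}.
\]
Listing the triples below them shows that each generates a shifted family with exactly $11$ members.
\end{proof}

\begin{lemma}\label{lemma.twelve}
If $w\in W^0$ has an inversion of level at least $2$, then $\lambda(w)$ has level at least $12$.
\end{lemma}

\begin{proof}
Take a reduced word $w=s_{i_1}\cdots s_{i_r}$ and put $w_j=s_{i_1}\cdots s_{i_j}$. Let $h_i(j)$ be the level
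of $w_j\alpha_i$. By (N1), the inversion created in step $j$ has level $h_{i_j}(j-1)$, which is positive.
This step adds $h_{i_j}(j-1)$ to $h_i$ for each neighbor $i$ of $i_j$, changes the sign of $h_{i_j}$, and
leaves the other $h_i$ unchanged. Initially $h_0=1$ and all other $h_i$ vanish.

Let $j$ be minimal such that $h_i(j)\geqslant2$ for some $i$. The first $j$ steps create inversions of
level $1$, so $h_i(j)=2$, and any inversion of level at least $2$ is created after step $j$. It remains to
show that $j\geqslant10$.

The real root $\beta=w_j\alpha_i$ has level $2$. Since $\uu_2=[\uu_1,\uu_1]$, we can write
$\beta=\alpha_A+\alpha_B$. Now $(\beta,\beta)=2$ and~\eqref{eq.form} force $|A\cap B|=k-3$. Splitting the
six-element symmetric difference into two triples, we obtain ten ways of writing $\beta$ as a sum of two
roots of level $1$, with twenty distinct summands. Applying (N3) to $N(w_js_i)=N(w_j)\cup\{\beta\}$ shows that
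$N(w_j)$ contains a summand of each. Hence $j\geqslant10$.
\end{proof}

\begin{theorem}\label{thm.true}
Conjecture~\ref{conj.KR} holds for all $k$ and all $m\leqslant11$. More precisely, let $n>k\geqslant3$.
For $m\leqslant10$, the polynomial $(-1)^m\Upsilon_{k,m}(x_1,\ldots,x_n)$ is the character of the part of
$\Sym([\uu,\uu])$ of level $m$. For $m=11$, it is this character plus $\sum_Ks_{d(K)}$, where $K$ ranges over
the shifted $k$-families on $[n]$ with $11$ members that are not $(k-2)$-intersecting.
\end{theorem}

\begin{proof}
Denote the last sum by $E$. By Lemmas~\ref{lemma.minuscule} and~\ref{lemma.twelve}, the terms of
$\widetilde\Phi_k$ of degree at most $11k$ are the terms $(-1)^{|K|}s_{d(K)}$ for the shifted
$(k-2)$-intersecting families $K$ with at most $11$ members. Lemma~\ref{lemma.eleven} then shows that
$\Phi_k\equiv\widetilde\Phi_k-E$ modulo terms of degree at least $12k$. Modulo the same terms,
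\[
	\Upsilon_k=\frac{\Psi_k}{\widetilde\Phi_k}\cdot\frac{\widetilde\Phi_k}{\Phi_k}
	\equiv\frac{\Psi_k}{\widetilde\Phi_k}+E .
\]
The stated formulas now follow from Proposition~\ref{prop.corrected}. Taking $n\geqslant km$ gives Schur
positivity in infinitely many variables. For $k\leqslant2$, the functions $\Upsilon_{k,m}$ vanish.
\end{proof}

\begin{example}
For $k=3$ and $n=6$, the algebra $\mathfrak{g}$ has type $E_6$ and $[\uu,\uu]=\bigwedge^6\mathbb{C}^6$. For
$m\leqslant10$, the polynomial $\Upsilon_{3,m}(x_1,\ldots,x_6)$ is therefore $(x_1\cdots x_6)^{m/2}$ if $m$ is
even, and zero if $m$ is odd.
\end{example}

\begin{remark}
Shifted families and inversion sets first differ at $m=11$, which lies beyond the computations reported
in~\cite{KR}. By Theorems~\ref{thm.false} and~\ref{thm.true}, for each $k\geqslant3$ the smallest $m$ for which
Conjecture~\ref{conj.KR} fails lies between $12$ and $66$.
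\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
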